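\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pbs}{\textsc{PBS}}
\newcommand{\sat}{\textsc{3-SAT}}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof of the Inapproximability of\\ Polyline Bundle Simplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In polyline bundle simplification, several polylines with $n$ bend points in total have to be simplified within Fr\'echet distance $\delta$, keeping as few points as possible. A shared point must be kept in all of its polylines or in none. Spoerhase, Storandt, and Zink proved that this problem is NP-hard to approximate within a factor of $n^{1/3-\varepsilon}$, even for two polylines. We give a short proof by a direct reduction from \sat{}. Every bend point lies next to a corner or the circumcenter of one fixed triangle, and the only geometric fact needed is that the altitudes of this triangle exceed its circumradius. The proof also raises the bound to $n^{1-\varepsilon}$, which is optimal in the exponent. A variant shows that this bound persists if $\delta$ may be exceeded by any fixed factor less than~$2$. Hence the factor $2$ in the known bi-criteria approximation is best possible.
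\end{abstract}

\section{Introduction}

Digital maps draw roads, rivers, and transit lines as polylines. When the map is zoomed out, most bend points (\emph{bends}) of these polylines can be dropped without visible loss. The usual formalization asks for a smallest subsequence of the bends such that every new segment stays within distance $\delta$ of the piece it replaces. For one polyline, this is a shortest path problem and can be solved in polynomial time~\cite{II88,God91}.

\paragraph*{From One Polyline to Two}
Lines on a map often run through common bends, and the picture is only coherent if they agree on which of these survive. Spoerhase, Storandt, and Zink~\cite{SSZ20} introduced \emph{polyline bundle simplification} (\pbs{}) to capture this requirement. Their main theorem says that it changes the problem drastically: already for two polylines, \pbs{} is NP-hard to approximate within a factor of $n^{1/3-\varepsilon}$, where $n$ is the number of bends. Our aim is to explain this with as little machinery as possible.

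\paragraph*{Related Work}
The proof in~\cite{SSZ20} starts from the inapproximability of minimum independent dominating set, in a version for sparse graphs that is extracted from a proof of Halld\'orsson~\cite{Hal93}. It uses three kinds of zigzag gadgets, determines their shortcuts by trigonometric estimates, and finally joins the gadgets into two polylines. Bosch, Sch\"afer, Spoerhase, Storandt, and Zink~\cite{BSSSZ21} refined this construction to obtain the same bound for planar bundles; see also their journal article~\cite{BSSSZ25}. We are not aware of a shorter proof or a stronger bound.

On the algorithmic side, an $\mathcal{O}(\log(\ell+n))$-approximation for $\ell$ polylines is possible if the output may have distance $2\delta$~\cite{SSZ20}. Whether these bi-criteria factors can be improved is asked in~\cite{BSSSZ21}.

We borrow three ideas. From~\cite{SSZ20} we take the use of shared bends to pass decisions between two polylines, together with long pieces that can be skipped only if a constraint is satisfied. Viewing satisfiability as a conflict-free choice of one literal per clause goes back to Karp~\cite{Kar72}; it also underlies the hardness of finding paths that avoid forbidden pairs~\cite{GMO76}. Creating a gap by a polynomially large penalty is standard and is used, for example, in~\cite{Hal93}.

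\paragraph*{Contribution}
In Section~\ref{sec:hardness}, we prove that \pbs{} on two polylines is NP-hard to approximate within $n^{1-\varepsilon}$, which contains the theorem of~\cite{SSZ20}. The only result we rely on is the NP-hardness of \sat{}~\cite{Kar72}. The new idea is to wind both polylines around a single triangle. A segment between two corners misses the third corner by a lot, whereas the center is close to everything. This one observation analyzes both of our gadgets, and the instance consists of two polylines from the start.

Section~\ref{sec:bicriteria} is a supplement that the main proof does not need. It shows that the distance factor $2$ of the bi-criteria algorithm cannot be lowered.

\section{Formal Problem Definition}

An instance $(B,\mathcal{L},\delta)$ of \pbs{} consists of a set $B$ of $n$ bends in the plane, a set $\mathcal{L}$ of polylines, and a threshold $\delta>0$. Each polyline is a list of distinct bends from $B$. As in~\cite{SSZ20}, segments are allowed to cross.

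If $a$ precedes $b$ on a polyline $L$, we call $(a,b)$ a \emph{shortcut} and write $L[a,b]$ for the part of $L$ from $a$ to $b$, both included. The shortcut \emph{skips} the bends strictly between $a$ and $b$. Its \emph{error} is the Fr\'echet distance between the segment $ab$ and $L[a,b]$. Recall that this is the infimum, over all ways of traversing the two curves continuously from start to end without moving backwards, of the largest distance between the two current points. A shortcut is \emph{valid} if its error is at most $\delta$. In particular, a shortcut that skips nothing is valid.

\begin{definition}[Polyline Bundle Simplification~\cite{SSZ20}]
A set $S\subseteq B$ of \emph{kept} bends \emph{uses} the shortcut $(a,b)$ of $L$ if it contains $a$ and $b$ but no bend skipped by $(a,b)$. It is a \emph{solution} if it contains the first and last bend of every polyline and uses only valid shortcuts. The task is to find a solution of minimum size, denoted by $\OPT$.
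\end{definition}

We need three elementary properties of the error. They also apply to lists in which several bends have the same position.

\begin{observation}\label{obs}
Let $(a,b)$ be a shortcut of $L$.
\begin{enumerate}
\item[(i)] Its error is at least the distance from any bend of $L[a,b]$ to the segment $ab$.
\item[(ii)] Its error is at most $\rho$ if $L[a,b]$ lies in a disk of radius $\rho$ centered at $a$ or at $b$.
\item[(iii)] Moving every bend by at most $\eta$ changes its error by at most $2\eta$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Every traversal pairs the bend with some point of $ab$. (ii) If the center is $a$, first traverse $L[a,b]$ while waiting at $a$ on the segment, and then traverse the segment. The other case is symmetric. (iii) With all segments parametrized linearly, every point of either curve moves by at most $\eta$.
\end{proof}

\section{Hardness of Polyline Bundle Simplification}\label{sec:hardness}

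Let $\Phi$ be a \sat{} formula with variables $x_1,\dots,x_k$ and $m\ge1$ clauses of three literals each. Let $N$ be a positive integer, to be fixed later. We build two polylines $L_1$ and $L_2$ with threshold $\delta=6$. The first will force us to choose a literal from every clause. The second will charge $N$ bends for choosing two contradictory literals.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.34]
\draw[gray,dashed] (0,0) circle (5);
\draw[thick] (0,5)--(-4,-3)--(4,-3)--cycle;
\fill (0,0) circle (0.22) node[below] {$o$};
\fill (0,5) circle (0.22) node[above] {$p$};
\fill (-4,-3) circle (0.22) node[below left] {$q$};
\fill (4,-3) circle (0.22) node[below right] {$r$};
\node[right] at (8,2.5) {$L_1:\quad \cdots\ \underbrace{q\,p\,p\,p\,r}_{\text{clause}}\ \ \underbrace{q\,p\,p\,p\,r}_{\text{clause}}\ \cdots$};
\node[right] at (8,-2.5) {$L_2:\quad \cdots\ o\ \underbrace{p\cdots p}_{x_i}\ \underbrace{(q\,p\,r)^N}_{\text{coil}}\ \underbrace{p\cdots p}_{\neg x_i}\ o\ \cdots$};
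\end{tikzpicture}
\caption{The four sites, and the order in which the two polylines visit them.}
\label{fig}
\end{figure}

\paragraph*{Sites}
Every bend is assigned to one of four \emph{sites} (see Figure~\ref{fig}):
\[
\text{the \emph{center} } o=(0,0),\qquad \text{the \emph{corners} } p=(0,5),\quad q=(-4,-3),\quad r=(4,-3).
\]
All corners have distance $5$ from $o$. The triangle $pqr$ has area $32$ and its sides are shorter than~$9$, so its altitudes exceed $64/9>7$. We say that a bend is \emph{at} its site. To make the bends distinct, we number them $1,\dots,n$ and place the $j$-th bend $j/(2n)$ to the right of its site. Any other distinct positions within distance $1/2$ of the sites would do as well.

A \emph{block} is a run of consecutive bends of a polyline consisting of a bend at $q$, one or more \emph{middle} bends at $p$, and a bend at $r$.

\paragraph*{Clause Gadget}
For each of the $3m$ occurrences of a literal in $\Phi$, we create a \emph{literal bend} at~$p$. The gadget of a clause is a block with a new bend at $q$, the three literal bends of the clause, and a new bend at $r$. The polyline $L_1$ is the concatenation of the $m$ clause gadgets.

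\paragraph*{Variable Gadget}
Let $T_i$ and $F_i$ list the literal bends of the occurrences of $x_i$ and of $\neg x_i$, respectively; either list may be empty. Let the \emph{coil} $W_i$ be a concatenation of $N$ blocks of three new bends each. With new bends $c_0,\dots,c_k$ at the center, we set
\[
L_2=(c_0,\ T_1,W_1,F_1,\ c_1,\ T_2,W_2,F_2,\ c_2,\ \dots,\ c_{k-1},\ T_k,W_k,F_k,\ c_k).
\]
The two polylines share exactly the literal bends. There are $M:=5m+k+1$ bends outside the coils, so
\begin{equation}\label{eq:size}
n=M+3kN\le 4MN .
\end{equation}

The following claim contains all the geometry of the reduction.

\begin{claim}\label{clm}
Let $(a,b)$ be a shortcut of $L\in\{L_1,L_2\}$.
\begin{enumerate}
\item[(a)] It is valid if $a$ or $b$ is at the center.
\item[(b)] It is valid if $a$ or $b$ is at $p$ and all skipped bends are at $p$.
\item[(c)] It is invalid if $a$ and $b$ are at corners and $L[a,b]$ contains a block.
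\end{enumerate}
\end{claim}

\begin{proof}
Move every bend exactly onto its site. By Observation~\ref{obs}(iii), this changes the error by at most $1$. In case~(a), the error is now at most $5$ by Observation~\ref{obs}(ii). In case~(b), it is $0$, since $L[a,b]$ just traces the segment $ab$. In case~(c), the segment $ab$ is contained in one side of the triangle, while $L[a,b]$ visits the opposite corner. So the error exceeds $7$ by Observation~\ref{obs}(i).
\end{proof}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then there is a solution with at most $M$ bends.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Keep $c_0,\dots,c_k$, the first and last bend of each clause gadget, and all literal bends whose literal is true. These are at most $M$ bends, and they include the ends of both polylines.

On $L_1$, each clause gadget retains its two ends and at least one middle bend. So every used shortcut that skips a bend is valid by Claim~\ref{clm}(b). On $L_2$, the bends kept between $c_{i-1}$ and $c_i$ are exactly those of $T_i$ or exactly those of $F_i$, and hence are consecutive. So every used shortcut that skips a bend has an end at the center and is valid by Claim~\ref{clm}(a).
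\end{proof}

\begin{lemma}\label{lem:no}
If $\Phi$ is unsatisfiable, then every solution keeps more than $N$ bends of $L_2$.
\end{lemma}

\begin{proof}
Fix a solution. We first note:
\begin{itemize}
\item[$(*)$] If $u$ and $v$ are kept and $L[u,v]$ has no bend at the center, then every block in $L[u,v]$ has a kept middle bend.
\end{itemize}
Otherwise, one used shortcut $(a,b)$ would skip all middle bends of the block. Then $a$ and $b$ lie in $L[u,v]$, so they are at corners, and $L[a,b]$ contains the block. This contradicts Claim~\ref{clm}(c).

Applying $(*)$ to the two ends of $L_1$ shows that every clause has a kept literal bend. As $\Phi$ is unsatisfiable, the kept literals cannot all be made true at once. So for some $i$, a bend $u\in T_i$ and a bend $v\in F_i$ are both kept. Applying $(*)$ to $L_2[u,v]$ yields a further kept bend in each of the $N$ blocks of $W_i$.
\end{proof}

\begin{theorem}\label{thm:main}
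For every $\varepsilon>0$, it is NP-hard to approximate \pbs{} within a factor of $n^{1-\varepsilon}$, even on instances with two polylines.
\end{theorem}

\begin{proof}
We may assume $\varepsilon<1$. Choose $N=(4M^2)^{\lceil 1/\varepsilon\rceil}$, so that $N^\varepsilon\ge 4M^2$. For fixed $\varepsilon$, the instance can be built in polynomial time. If $\Phi$ is satisfiable, then by Lemma~\ref{lem:yes} and~\eqref{eq:size}, an $n^{1-\varepsilon}$-approximation keeps at most
\[
n^{1-\varepsilon}M\le 4M^2N^{1-\varepsilon}\le N
\]
bends. If $\Phi$ is unsatisfiable, it keeps more than $N$ bends by Lemma~\ref{lem:no}. Hence it decides \sat{}.
\end{proof}

The exponent is optimal, because keeping all bends is an $n$-approximation. The consequences and variants mentioned in~\cite{SSZ20} follow as well.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, \pbs{} is not fixed-parameter tractable in the number of polylines.
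\end{corollary}

\begin{corollary}
Theorem~\ref{thm:main} remains true if errors are measured by the Hausdorff distance, and also if the number of segments of the simplified bundle is minimized.
\end{corollary}

\begin{proof}
The Hausdorff distance is at most the Fr\'echet distance and satisfies Observation~\ref{obs}(i) and~(iii), so Claim~\ref{clm} still holds. When segments are counted, Lemma~\ref{lem:yes} gives at most $2M$ and Lemma~\ref{lem:no} at least $N$ of them. The choice $N=(9M^2)^{\lceil1/\varepsilon\rceil}$ ensures $2Mn^{1-\varepsilon}<N$.
\end{proof}

\section{Hardness of Bi-criteria Approximation}\label{sec:bicriteria}

A \emph{bi-criteria $(\alpha,\beta)$-approximation} computes in polynomial time a solution for the threshold $\beta\delta$ with at most $\alpha\cdot\OPT$ bends, where $\OPT$ refers to the threshold $\delta$. For $\beta=2$, a logarithmic $\alpha$ is achievable~\cite{SSZ20}. To rule out every smaller $\beta$, we replace each coil by a single bend that, if kept, triggers a penalty on the other polyline. The penalty is a zigzag, as in~\cite{SSZ20}.

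\begin{theorem}\label{thm:bi}
Let $1\le\beta<2$ and $0<\varepsilon<1$. Unless $\mathrm{P}=\mathrm{NP}$, there is no bi-criteria $(n^{1-\varepsilon},\beta)$-approximation for \pbs{}, even on instances with two polylines.
\end{theorem}

\begin{proof}
Let $K=\lceil 12/(2-\beta)\rceil$. We modify the construction of Section~\ref{sec:hardness} as follows. The sites are now
\[
o=(0,0),\quad p=(0,-1),\quad q=(-6,-1),\quad r=(0,-7),\quad z=(0,1).
\]
In $L_2$, we replace each coil $W_i$ by one new bend $z_i$ at $z$. To $L_1$, we append
\[
s,\ z_1,\dots,z_k,\ w_1,\dots,w_{KN},\ t,
\]
where $s$ is a new bend at $o$, and the new bends $w_j$ and $t$ have their own sites $(j,(-1)^j)$ and $(KN+1,0)$. We make the bends distinct by shifts of at most $1/K$ and set $\delta=1+2/K$.

In the rest of the proof, positions and errors refer to the unshifted bends. By Observation~\ref{obs}(iii), a shortcut of error at most $1$ is valid in the actual instance. Conversely, a shortcut used by a solution for the threshold $\beta\delta$ has error at most $\beta\delta+2/K<\beta+6/K\le 2-6/K$.

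\emph{Suppose that $\Phi$ is satisfiable.} Keep the bends from Lemma~\ref{lem:yes} together with $s$ and $t$. As before, the used shortcuts in the clause gadgets have error $0$, and those of $L_2$ have error at most $1$ by Observation~\ref{obs}(ii). The only other used shortcut that skips a bend is $(s,t)$. It has error at most $1$, as we see by pairing each point of $L_1[s,t]$ with its projection onto the $x$-axis. Thus $\OPT\le M+2$.

\emph{Suppose that $\Phi$ is unsatisfiable,} and fix a solution for the threshold $\beta\delta$. The width of the triangle $pqr$ is $3\sqrt2>4$, so no segment passes within distance $2$ of all three corners. Hence every clause has a kept literal bend, and for some $i$, bends of both $T_i$ and $F_i$ are kept. Then $z_i$ is kept too, since otherwise the used shortcut of $L_2$ that skips it would have both ends at $p$ and error at least $2$.

Now consider a used shortcut of $L_1$ that starts at $z_i$ or later, say at $(j,\sigma)$ with $\sigma=(-1)^j$. We claim that it advances by at most $K$ in $x$-direction. Otherwise, it skips $w_{j+1}=(j+1,-\sigma)$ and its slope is at most $2/K$ in absolute value. Its points with $x\le j+3$ then have vertical distance at least $2-6/K$ from $w_{j+1}$, and its other points have horizontal distance more than~$2$. So its error is at least $2-6/K$, a contradiction. Getting from $z_i$ to $t$ therefore takes more than $N$ shortcuts, and more than $N$ bends are kept.

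Finally, choose $N=((K+2)(M+2))^{\lceil1/\varepsilon\rceil}$. Then $n=M+2+k+KN\le (K+2)N$, and so $n^{1-\varepsilon}(M+2)\le N$. Hence a bi-criteria $(n^{1-\varepsilon},\beta)$-approximation keeps at most $N$ bends if and only if $\Phi$ is satisfiable.
\end{proof}

\section{Conclusion and Outlook}

Two polylines that visit only four small clusters of points already make \pbs{} hard to approximate within $n^{1-\varepsilon}$. Together with the algorithm of~\cite{SSZ20}, Theorem~\ref{thm:bi} shows that the approximability under the Fr\'echet distance jumps from almost linear to logarithmic exactly when the threshold is doubled. We close with two questions.
\begin{itemize}
\item Our polylines cross many times, so we do not recover the planar result of~\cite{BSSSZ21}. Does the bound $n^{1-\varepsilon}$ hold for planar bundles, and with an equally short proof?
\item Our reductions place many bends very close together. How well can \pbs{} be approximated if any two bends have distance at least $\delta$?
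\end{itemize}

\begin{thebibliography}{9}

\bibitem{BSSSZ21}
Y.~Bosch, P.~Sch\"afer, J.~Spoerhase, S.~Storandt, and J.~Zink.
Consistent simplification of polyline tree bundles.
In \emph{Proc.\ COCOON}, 2021. arXiv:2108.10790.

\bibitem{BSSSZ25}
Y.~Bosch, P.~Sch\"afer, J.~Spoerhase, S.~Storandt, and J.~Zink.
Simplification of polyline bundles of graphs and trees.
\emph{Journal of Computational Geometry}, 16(1):203--252, 2025.

\bibitem{GMO76}
H.~N. Gabow, S.~N. Maheshwari, and L.~J. Osterweil.
On two problems in the generation of program test paths.
\emph{IEEE Transactions on Software Engineering}, 2(3):227--231, 1976.

\bibitem{God91}
M.~Godau.
A natural metric for curves: computing the distance for polygonal chains and approximation algorithms.
In \emph{Proc.\ STACS}, pages 127--136, 1991.

\bibitem{Hal93}
M.~M. Halld\'orsson.
Approximating the minimum maximal independence number.
\emph{Information Processing Letters}, 46(4):169--172, 1993.

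\bibitem{II88}
H.~Imai and M.~Iri.
Polygonal approximations of a curve: formulations and algorithms.
In \emph{Computational Morphology}, pages 71--86. North-Holland, 1988.

\bibitem{Kar72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{SSZ20}
J.~Spoerhase, S.~Storandt, and J.~Zink.
Simplification of polyline bundles.
In \emph{Proc.\ SWAT}, 2020. arXiv:1907.05296.

\end{thebibliography}

\end{document}
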